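\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gr}[1]{\ensuremath{\mathbf{Gr}_{#1}}}
\newcommand{\DL}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\atleast}[2]{\langle #1\rangle_{\geq #2}}
\newcommand{\atmost}[2]{\langle #1\rangle_{\leq #2}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\aux}{\mathsf{aux}}
\newcommand{\str}{\operatorname{star}}
\newcommand{\zig}[1]{\mathrel{\lhd_{#1}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
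\newtheorem{corollary}[definition]{Corollary}

\title{Graded Modal Logics with Inverses and Nominals:\\
Two Orders Are Decidable, Three Are Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
{\small
We determine how much order can be added to graded modal logic with inverse
relations and nominals, the core of the ontology language OWL. Let every world
carry $k$ rational values, which may be compared between neighbouring worlds. We
show that satisfiability is decidable for $k\leq 2$, although not elementary for
$k=2$, and undecidable for $k\geq 3$. The same threshold holds for strict
partial orders. The description logic \DL{SHOIQ} stays decidable if each
connected component of the role hierarchy has at most two roles that are
declared transitive and irreflexive, while three such roles make \DL{SHOIF}
undecidable. It follows that \DL{SHOIF} with role intersection is undecidable,
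and that none of the restrictions to simple roles in \DL{SROIQ} can be dropped.
This answers questions of Glimm and Kazakov and of Horrocks, Kutz and Sattler.
\par}

\section{Introduction}

Graded modal logics have operators that count accessible worlds. Under the name
of qualifying number restrictions, these operators belong to most expressive
description logics (DLs), and much of the theory of DLs asks what else can be
combined with them. Tobies showed that inverse relations and intersection of
relations come at no cost: satisfiability remains in
\textsc{PSpace}~\cite{Tob01a}. \emph{Nominals}, i.e., names for single worlds,
are more expensive. Together with inverses and counting, they destroy the tree
model property and raise the complexity to \textsc{NExpTime}~\cite{Tob00,Pra05}.
These three constructors, with transitive relations and inclusions between
relations, make up the DL \DL{SHOIQ}. Its extension \DL{SROIQ}~\cite{HKS06} is
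the logic behind OWL~2~\cite{MPP12}.

These logics cannot say that a relation is a strict order. An ontology may
declare ``is a proper part of'' to be transitive, or to be irreflexive, but not
both. Nor can it say that parents are older than their children. Whether such
limitations are needed for decidability is the subject of three questions.
\begin{enumerate}
\item \DL{SROIQ} admits counting, irreflexivity, asymmetry, disjointness and
  $\mathsf{Self}$ only for \emph{simple} relations, which excludes the
  transitive ones. For counting this restriction is necessary~\cite{HST99}.
  Horrocks, Kutz and Sattler asked which of the other four are~\cite{HKS06}.
\item Intersection, harmless in~\cite{Tob01a}, can express that a transitive
  relation is a strict order. Glimm and Kazakov proved that \DL{SHOIF} with
  intersection is \textsc{N2ExpTime}-hard and left its decidability
  open~\cite{GK08}.
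\item Comparisons of rational values at neighbouring worlds can be added to
  \DL{SHIQ}, which lacks nominals~\cite{Lut02}. Related results cover other
  domains of values and other sets of constructors~\cite{LM07,DG26}. Can such
  comparisons be added when counting, inverses and nominals are all present?
\end{enumerate}

If one of these three constructors is dropped, then any number of strict orders
can be handled. This follows from results on query answering~\cite{CEO09},
because irreflexivity of $T$ is the negation of the query $\exists x\,T(x,x)$.
With all three present, the decidability theorem of Rudolph and
Glimm~\cite{RG10} is confined to queries over simple relations and does not
apply. The closest undecidability results~\cite{BP04,Rud16} do not apply either,
since they use fixpoints, finite models or path expressions. We know of no
earlier answer to any of the three questions.

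In this work we answer them and locate the boundary of decidability. We study
the logic \Gr{k}, which extends the logic of~\cite{Tob01a} by nominals and by $k$
rational-valued attributes. We prove that \emph{\Gr{k} is decidable if and only
if $k\leq 2$} (Theorems~\ref{thm:three} and~\ref{thm:two}) and that \Gr2 is not
elementary (Theorem~\ref{thm:tower}). We then obtain the same boundary for
strict orders in \DL{SHOIQ}: any number of them may be used as long as no three
are connected by inclusions, and three connected ones cause undecidability
(Theorem~\ref{thm:orders}). In particular, all four restrictions in the first
question are necessary, and the logics in the other two questions are
undecidable.

Both halves of the proof concern the infinitely many worlds that can be
addressed from a nominal along functional relations. By compactness, no formula
can exclude imitations of these worlds that have no such address. With three
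attributes, we make every candidate compare itself with the addressed worlds one
after the other. This keeps the imitations out of the way and lets us build a
grid. With two attributes, we show that all but finitely many worlds can be
replaced by imitations, so that there is a model which is a forest outside a
finite set. The plan of replacing addressed worlds by limits and then running
two semi-decision procedures is due to Rudolph and Glimm~\cite{RG10}. The new
difficulty is that order constraints propagate along paths of unbounded length.

\section{Preliminaries}

\begin{definition}[Syntax and Semantics of \Gr{k}]
  Fix countable sets of proposition letters, nominals and relation names. A
  \emph{relation} is a name $R$ or its inverse $R^{-1}$, where
  $(R^{-1})^{-1}=R$. The symbols $g_1,\dots,g_k$ are the \emph{attributes}. A
  \emph{comparison} has the form $g_i\bowtie g_j'$ with
  ${\bowtie}\in\{<,=,>\}$. A \emph{guard} has the form $R$ or $R\cap\beta$,
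  where $R$ is a relation and $\beta$ is a Boolean combination of relations and
  comparisons. The \Gr{k}-\emph{formulae} are given by
  \[
    \phi ::= p \mid o \mid g_i\bowtie g_j \mid \neg\phi \mid \phi\wedge\phi
    \mid \atleast{\omega}{n}\phi ,
  \]
  where $p$ is a letter, $o$ a nominal, $\omega$ a guard and $n\geq 1$.

  A \emph{structure} $\M$ has a non-empty set $W$ of worlds. It interprets
  letters by subsets of $W$, nominals by one-element subsets, relation names by
  binary relations, and attributes by functions $g_i\colon W\to\Q$. A world $x$
  satisfies $g_i\bowtie g_j$ iff $g_i(x)\bowtie g_j(x)$, and a pair $(x,y)$
  satisfies $g_i\bowtie g_j'$ iff $g_i(x)\bowtie g_j(y)$. Inverses and Boolean
  operations have their usual meaning, and
  \[
    \M,x\models\atleast{\omega}{n}\phi \quad\text{iff}\quad
    |\{y \mid (x,y)\text{ satisfies }\omega\text{ and }\M,y\models\phi\}|\geq n .
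  \]
  We call $\M$ a \emph{model} of $\phi$ if $\phi$ holds at every world, and
  $\phi$ \emph{satisfiable} if it has a model.
\end{definition}

Thus satisfiability is global, as for DL knowledge bases, and models may be
infinite. We write $\dia{\omega}$ for $\atleast{\omega}{1}$ and
$\atmost{\omega}{n}$ for $\neg\atleast{\omega}{n+1}$. For example, if $g_1$ is
the salary, then $\atmost{\mathsf{supervises}\cap(g_1<g_1')}{2}\top$ says that
nobody supervises more than two better paid people.

Allowing values in an arbitrary linear order does not change satisfiability, by
the L\"owenheim--Skolem theorem and because every countable linear order embeds
into $\Q$. Hence \Gr{k} translates into two-sorted first order logic, and
\emph{the unsatisfiable formulae are recursively enumerable}.

We shall describe formulae by listing conditions on their models, and we
identify letters with sets and nominals with worlds. ``$f$ is a partial
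function'' stands for $\atmost{f}{1}\top$, and ``$f$ is injective on the worlds
satisfying $\alpha$'' for $\atmost{f^{-1}}{1}\alpha$. A condition such as ``for
$x\in A$, the world $f(x)$ is defined, lies in $B$, and has
$g_1(f(x))=g_2(x)$'' stands for $A\to\dia{f\cap(g_2=g_1')}B$.

A \emph{domino system} $\mathcal D$ is a finite set of tiles with two binary
relations $H$ and $V$. A \emph{tiling} of a subset of $\N^2$ assigns tiles to
its points such that $(\tau(c,r),\tau(c+1,r))\in H$ and
$(\tau(c,r),\tau(c,r+1))\in V$ whenever both points are present. It is
undecidable whether $\mathcal D$ tiles $\N^2$~\cite{Ber66}. By K\"onig's lemma,
it does so iff it tiles arbitrarily large squares.

\section{Reasoning with three attributes}
\label{sec:three}

\begin{theorem}\label{thm:three}
  Satisfiability for \Gr3 is undecidable. This holds with a single nominal and
  under either of the following restrictions:
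  \begin{enumerate}
  \item values are only tested for equality and inequality;
  \item values are only tested by the comparisons $g_i<g_i'$ and $g_i>g_i'$.
  \end{enumerate}
\end{theorem}

The second part is the one needed for strict orders. We begin with the first,
which shows the idea in a simpler form and works over every infinite set of
values.

\subsection{An encoding by equality}

An attribute is a \emph{key} if its value determines the world. Axioms that
declare keys are known to enforce grids~\cite{LAHS05}. We have no such axioms,
but we can derive the key property for an infinite sequence of values. Given
$\mathcal D$, we use letters $A,Y$, a nominal $o$, and partial functions
$\suc,\ptr,\start,\nxt,\aux,\up$, subject to the following conditions.
\begin{itemize}
\item[(E1)] $o\in A$, and $\suc$ maps $A$ injectively into $A\setminus\{o\}$,
  with $g_1(\suc(x))=g_2(x)$.
\item[(E2)] $\ptr$ maps $Y$ into $A$ and preserves $g_1$ and $g_2$. We say that
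  $y$ \emph{points to} $\ptr(y)$.
\item[(E3)] $\start$ maps $A\setminus\{o\}$ injectively into $Y$. The world
  $y=\start(x)$ points to $o$ and has $g_3(y)=g_1(x)\neq g_1(y)$.
\item[(E4)] $\nxt$ is injective. For $y\in Y$, it is defined iff
  $g_2(y)\neq g_3(y)$, and then $y'=\nxt(y)$ lies in $Y$ and has
  $g_1(y')=g_2(y)$ and $g_3(y')=g_3(y)$. Otherwise $y$ is \emph{final}. The
  function $\ptr$ is injective on the final worlds.
\item[(E5)] For $y\in Y$, the world $z=\aux(y)$ is defined, with
  $g_1(z)=g_1(y)$ and $g_2(z)=g_3(y)$. It is related to a world of $A$ whose
  first two values are $g_2(z),g_3(z)$. Moreover, $\up(z)$ is a world of $Y$
  with the same first and third value as $z$.
\item[(E6)] Every $y\in Y$ carries exactly one tile. The tiles of $y$ and
  $\nxt(y)$ are related by $H$, and those of $y$ and $\up(\aux(y))$ by $V$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:three}(1)]
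  Consider a model. The worlds $a_n=\suc^n(o)$ are pairwise distinct. Put
  $v_n=g_1(a_n)$, so that $g_2(a_n)=v_{n+1}$. We show by induction that $a_n$ is
  the only $x\in A$ with $g_1(x)=v_n$. For $n=0$ this is (E3).

  Let $n>0$ and let $x\in A$ have $g_1(x)=v_n$. Then $v_n\neq v_0$ and hence
  $x\neq o$. Consider $y_0=\start(x)$ and $y_{j+1}=\nxt(y_j)$. By the induction
  hypothesis, $y_j$ points to $a_j$ for all $j<n$ for which it exists. Hence the
  sequence ends at the least $j$ with $v_{j+1}=v_n$, in a final world pointing
  to $a_j$. The same is true of the sequence for $a_n$. By (E4) the two final
  worlds coincide, and injectivity of $\nxt$ and $\start$ gives $x=a_n$.

  In particular the $v_n$ are distinct. For $j<n$, the sequence for $a_n$
  contains a world $y_{j,n}\in Y$ with first value $v_j$ and third value $v_n$.
  It is the only such world in $Y$, since from any of them $n-1-j$ applications
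  of $\nxt$ lead to the final world pointing to $a_{n-1}$. Thus
  $\nxt(y_{j,n})=y_{j+1,n}$ for $j+1<n$, and $\up(\aux(y_{j,n}))=y_{j,n+1}$. By
  (E6), $\mathcal D$ tiles $\{(j,n)\mid j<n\}$ and therefore $\N^2$.

  Conversely, a tiling of $\N^2$ yields a model whose worlds are $a_n$, with
  values $(n,n+1,0)$, and, for $j<n$, $y_{j,n}$ and $\aux(y_{j,n})$, with values
  $(j,j+1,n)$ and $(j,n,n+1)$.
\end{proof}

\subsection{An encoding by strict comparisons}

A strict comparison cannot copy a value. It can only pass on a bound. As before,
a world $x$ will own a sequence of worlds that point into $a_0,a_1,\dots$. One
attribute keeps $x$ above everything pointed to. The other two locate the next
target, one by an upper bound and one by a lower bound, and they exchange these
tasks at every step. (The resulting zigzag is known in the theory of permutation
patterns as the increasing oscillation; see~\cite{BRV08}.) Each attribute has to
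serve in the first role for some sequences, so there are three families of
sequences, which support each other.

For an integer $n$, let $g_n$ be the attribute whose index is congruent to $n$
modulo~3, and write $x<_n y$ for $g_n(x)<g_n(y)$. Let $\widehat n$ be the largest
even integer strictly below $n$. The numbers $n$, $\widehat n$ and
$\widehat{n+3}$ are pairwise incongruent modulo~3. Define
\[
  x\zig{n}y \quad\text{iff}\quad
  y<_{\widehat n}x \ \text{ and }\ x<_{\widehat{n+3}}y .
\]
The relation $\zig{n}$ is transitive and depends only on $n$ modulo~6. Its
converse is $\zig{n+3}$.

We use a nominal $o$ and letters $A_n,Y_n$, whose indices are read modulo~12. The
formula $\phi_{\mathcal D}$ expresses the following conditions.
\begin{itemize}
\item[(C1)] The 24 sets $A_n,Y_n$ are pairwise disjoint. The relations
  $\suc$, $\start$, $\nxt$, $\down$ are injective partial functions, and $\ptr$
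  is a partial function.
\item[(C2)] $o\in A_0$, $o$ is not in the range of $\suc$, and $\suc$ maps $A_n$
  into $A_{n+1}$. Again we put $a_n=\suc^n(o)$.
\item[(C3)] Let $m$ be even. Then $x<_m\suc(x)$ for $x\in A_{m-2}\cup A_{m-1}$,
  and $\suc(x)<_m x$ for $x\in A_m\cup A_{m+1}$.
\item[(C4)] Let $m$ be even, let $r\in\{0,1,2\}$ be its remainder modulo~3, and
  let $x\in A_{m+2}\setminus\{a_0,a_2,a_4\}$. Then $\start(x)$ is defined, lies
  in $Y_r$, points to $a_r$, and $\start(x)<_m x$.
\item[(C5)] For $y\in Y_n$, the world $\ptr(y)$ is defined and lies in $A_n$,
  with $\ptr(y)<_n y$ and $y\zig{n}\ptr(y)$.
\item[(C6)] Let $y\in Y_n$. If $\nxt(y)$ is defined, then it lies in $Y_{n+3}$,
  with $\nxt(y)<_n y$ and $y\zig{n+3}\nxt(y)$. Otherwise $y$ is \emph{final},
  and $n$ must be odd. The function $\ptr$ is injective on the final worlds.
\item[(C7)] Let $y\in Y_n$ with $3\mid n$, and let $\nxt(\nxt(y))$ be defined.
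  Then $\down(y)$ is defined and lies in $Y_n$, with $\down(y)<_0 y$ and
  $y\zig{n}\down(y)$.
\item[(C8)] Every $y\in Y_n$ with $3\mid n$ carries exactly one tile. Where
  these worlds are defined, the tiles of $y$ and $\nxt(y)$ are related by $H$,
  and those of $\down(y)$ and $y$ by $V$.
\end{itemize}
The five worlds $a_0,\dots,a_4$ suffice to state (C4), and $a_j$ is defined by
the formula $\dia{\suc^{-1}}^j o$.

\subsection{Correctness of the encoding}

\subsubsection{Soundness}
\label{sec:sound}

Fix a model of $\phi_{\mathcal D}$. About the relations $<_n$ we shall use only
that they are transitive and that $x<_n x$ fails for the worlds in the sets $A_j$
and $Y_j$.

The worlds $a_n$ are distinct. By (C3), for even $m\geq2$,
\begin{equation}\label{eq:peak}
  a_j<_m a_m \qquad\text{for } j\in\{m-2,\,m-1,\,m+1,\,m+2\}.
\end{equation}
By (C5) and (C6), if $y\in Y_{n-3}$ and $y'=\nxt(y)$, then
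\begin{equation}\label{eq:step}
  \ptr(y)\zig{n}y\zig{n}y'\zig{n}\ptr(y').
\end{equation}
For $x,m,r$ as in (C4), the \emph{row} of $x$ is the finite or infinite sequence
given by $y_r=\start(x)$ and $y_{j+3}=\nxt(y_j)$. We call $j$ the
\emph{position} of $y_j$. Then $y_j\in Y_j$ and $j\equiv m\pmod 3$, and hence
\begin{equation}\label{eq:owner}
  \ptr(y_j)<_m y_j<_m x .
\end{equation}

\begin{lemma}\label{lem:rigid}
  Let $m\geq 2$ be even.
  \begin{enumerate}
  \item[(a)] If $m\geq4$, then the row of $a_{m+2}$ ends at position $m-3$.
  \item[(b)] If $n\in\{m+1,m+2\}$, $x\in A_n$ and $a_{n-3}\zig{n}x$, then
    $x=a_n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on $m$. The hypothesis gives the conclusion of (b) for
  $3\leq n\leq m$. By (C4) and~\eqref{eq:step}, in every row the world at a
  position $j\leq m$ therefore points to $a_j$. If two rows end at the same
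  position $j\leq m$, then they have the same final world by (C6). Since $\nxt$
  and $\start$ are injective, they are then rows of the same world.

  Let $x\in A_{m+2}\setminus\{a_0,a_2,a_4\}$ satisfy $x<_m a_m$.
  By~\eqref{eq:owner}, the row of $x$ does not reach position $m$. So it ends at
  an odd position $j\leq m-3$. If $j<m-3$, then (a) for $j+3$ says that the row
  of $a_{j+5}$ also ends at $j$, and hence $x=a_{j+5}\neq a_{m+2}$. For $m\geq4$
  we may take $x=a_{m+2}$ by~\eqref{eq:peak}, and then only $j=m-3$ is possible.
  This proves (a). It also shows that $x=a_{j+5}$ in the case $j=m-3$. Taking
  $a_0,a_2,a_4$ into account, we obtain
  \begin{equation}\label{eq:few}
    x\in A_{m+2}\text{ and }x<_m a_m \quad\text{imply}\quad
    x\in\{a_0,\dots,a_{m+2}\}.
  \end{equation}

  Now let $n$ and $x$ be as in (b). Since $\widehat n=m$, we have
  $x<_m a_{n-3}<_m a_m$ by~\eqref{eq:peak}. If $n=m+2$, apply~\eqref{eq:few} to
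  $x$. If $n=m+1$, then $\suc(x)<_m x$ by (C3), and we apply~\eqref{eq:few} to
  $\suc(x)$, which is not $a_0$. In both cases $x=a_j$ for some $j\leq n$, and
  $j\equiv n\pmod{12}$ by (C1).

  Suppose that $j\leq n-12$. Put $l=\widehat{n-3}$ and $l'=\widehat{j+3}$. Then
  $l'\equiv l\pmod 6$ and $2\leq l'\leq l-6$. As $j\in\{l'-2,l'-1\}$, we get
  $a_j<_l a_{l'}$ from~\eqref{eq:peak}. By (a) for $l$, the row of $a_{l+2}$
  passes position $l'$, so $a_{l'}<_l a_{l+2}$ by~\eqref{eq:owner}. Finally,
  either $n-3=l+2$, or $n-3=l+1$ and $a_{l+2}<_l a_{n-3}$ by (C3). Together this
  gives $a_j<_l a_{n-3}$. But $a_{n-3}\zig{n}a_j$ includes $a_{n-3}<_l a_j$, a
  contradiction. Hence $j=n$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
  If $\phi_{\mathcal D}$ is satisfiable, then $\mathcal D$ tiles $\N^2$.
\end{lemma}

\begin{proof}
  For $r\geq1$ and $0\leq c<2r$, let $w_{c,r}$ be the world at position $3c$ in
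  the row of $a_{6r+2}$. By Lemma~\ref{lem:rigid}, it exists, points to
  $a_{3c}$, and is final iff $c=2r-1$. These worlds are pairwise distinct,
  because $\ptr$ determines $c$ and the distance to the final world then
  determines $r$.

  Let $1\leq c<2(r-1)$, $n=3c$ and $y=w_{c,r}$. Then $z=\down(y)$ is defined.
  From \eqref{eq:step}, (C7) and (C5) we get
  \[
    a_{n-3}\zig{n}y\zig{n}z\zig{n}\ptr(z).
  \]
  By Lemma~\ref{lem:rigid}(b) and~\eqref{eq:step}, the worlds
  $z,\nxt(z),\dots$ point to $a_n,a_{n+3},\dots$. Each of these targets $a$
  satisfies
  \[
    a<_0 z<_0 y<_0 a_{6r+2}<_0 a_{6r}.
  \]
  So the sequence ends, in a final world that points to $a_{6s-3}$ for some
  $s\leq r$ with $c<2s$. This world is $w_{2s-1,s}$, and injectivity of $\nxt$
  gives $z=w_{c,s}$. As $z<_0 y$, we have $s<r$.

  Fix $c\geq1$ and let $r_0$ be least with $c<2r_0$. We have shown that $\down$
  induces an injective map from $\{r\mid r>r_0\}$ to $\{r\mid r\geq r_0\}$ that
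  decreases every argument. By induction it sends $r$ to $r-1$. Thus (C8) gives
  a tiling of $\{(c,r)\mid 1\leq c<2r\}$, a set that contains arbitrarily large
  squares.
\end{proof}

\subsubsection{Completeness}

\begin{lemma}[Completeness]\label{lem:complete}
  If $\mathcal D$ tiles $\N^2$, then $\phi_{\mathcal D}$ is satisfiable.
\end{lemma}

\begin{proof}
  The worlds are $a_n\in A_n$ for $n\in\N$, and $y_{m,j}\in Y_j$ for even
  $m\geq4$ and $0\leq j\leq m-3$ with $j\equiv m\pmod3$. Put $o=a_0$ and,
  whenever the right-hand side exists,
  \begin{gather*}
    \suc(a_n)=a_{n+1},\qquad \start(a_{m+2})=y_{m,\,m\bmod 3},\qquad
    \ptr(y_{m,j})=a_j,\\
    \nxt(y_{m,j})=y_{m,j+3},\qquad \down(y_{m,j})=y_{m-6,j}.
  \end{gather*}
  Give $y_{6r,3c}$ the tile at $(c,r)$. This satisfies all requirements that do
  not mention values.

  To define $g_i(a_n)$, write $n=m+\delta$, where $m$ is an even integer with
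  $m\equiv i\pmod3$ and $-2\leq\delta\leq3$. Put $g_i(a_n)=m+h(\delta)$, where
  \[
    \begin{array}{c|cccccc}
      \delta & -2 & -1 & 0 & 1 & 2 & 3\\ \hline
      h(\delta) & 2 & 3 & 4 & 1 & 0 & 4
    \end{array}
  \]
  Then (C3) holds. Also $a_{n-3}\zig{n}a_n$ for $n\geq3$. Indeed, for
  $m=\widehat n$ the values of $g_m$ at $a_{n-3}$ and $a_n$ are $(m+2,m+1)$ or
  $(m+3,m)$, and for $l=\widehat{n-3}$ those of $g_l$ are $(l+1,l+8)$ or
  $(l,l+9)$.

  With $\varepsilon_m=\frac13-\frac1m$, define the three values of $y=y_{m,j}$
  by
  \[
    g_m(y)=m-1+\tfrac1{j+2},\qquad
    g_{\widehat j}(y)=g_{\widehat j}(a_j)+\varepsilon_m,\qquad
    g_{\widehat{j+3}}(y)=g_{\widehat{j+3}}(a_j)-\varepsilon_m .
  \]
  The first value lies strictly between $g_m(a_j)\leq m-2$ and
  $g_m(a_{m+2})=m$. It decreases with $j$ and increases with $m$. This gives
  the inequalities $<_m$, $<_n$ and $<_0$ in (C4)--(C7). The requirement on
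  $\lhd$ in (C5) holds because $\varepsilon_m>0$. The one in (C6) holds because
  $a_j\zig{j+3}a_{j+3}$, the values of these two worlds are integers, and
  $\varepsilon_m<\frac13$. The one in (C7) holds because
  $\varepsilon_{m-6}<\varepsilon_m$.
\end{proof}

Lemmas~\ref{lem:sound} and~\ref{lem:complete} prove Theorem~\ref{thm:three}(2).

\section{A decision procedure for two attributes}

\begin{theorem}\label{thm:two}
  Satisfiability for \Gr2 is decidable.
\end{theorem}

Note that \Gr2 permits all comparisons between the four values of two
neighbours, including equalities and comparisons between different attributes.
Call two distinct worlds \emph{adjacent} if some relation holds between them. A
set $F$ of worlds is a \emph{core} of a structure if the adjacency graph has no
cycle outside $F$. The procedure rests on the following property.

\begin{theorem}\label{thm:core}
  Every satisfiable \Gr2-formula has a countable model with a finite core.
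\end{theorem}

\subsection{Replacing worlds}

Fix a \Gr2-formula $\phi$ and a countable model $\M$ with set of worlds $W$. We
disregard letters, nominals and relation names that do not occur in $\phi$. Let
$N\geq1$ bound the numbers $n$ in the operators $\atleast{\omega}{n}$ of $\phi$,
and write $g(x)=(g_1(x),g_2(x))$. The \emph{order type} of a tuple of values
records which of $<,=,>$ holds between any two of its entries.

\begin{definition}[Types, Links and Stars]
  The \emph{type} of a world $x$ consists of the subformulae of $\phi$ true at
  $x$, the relations that hold of $(x,x)$, and the order type of $g(x)$.

  The \emph{link} of an adjacent pair $(x,y)$ consists of the types of $x$ and
  $y$, the relations that hold of $(x,y)$, and the order type of $g(x)g(y)$. If
  this link is $\lambda$, then $y$ is a $\lambda$-\emph{neighbour} of $x$, and
  $\lambda^{-1}$ denotes the link of $(y,x)$.

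  The \emph{star} $s=\str(x)$ consists of the type of $x$ and, for every link
  $\lambda$, the number $s(\lambda)$, which is the minimum of $N$ and the number
  of $\lambda$-neighbours of $x$.
\end{definition}

There are finitely many types, links and stars, and each is definable in first
order logic. We view $\M$ as a two-sorted structure with sorts $W$ and $(\Q,<)$.
Let $\M^*$, with sorts $W^*$ and $\Q^*$, be an $\aleph_1$-saturated elementary
extension~\cite{CK90}. Saturation means that every finitely satisfiable set of
formulae in finitely many variables and with countably many parameters is
realised in $\M^*$. Worlds of $W$ have the same star in both structures.
Elementarity also gives two facts about the new worlds $d\in W^*\setminus W$:
\begin{itemize}
\item[(N1)] No nominal holds at $d$.
\item[(N2)] If $b\in W$ is a $\lambda$-neighbour of $d$, then $b$ has infinitely
  many $\lambda^{-1}$-neighbours in $\M$.
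\end{itemize}
For (N2), note that a finite definable set gains no elements in an elementary
extension. These facts make it harmless to duplicate new worlds. The next
definition isolates what is needed for such duplication.

\begin{definition}[Self-supporting Sets]\label{def:support}
  A \emph{state} is a pair $(s,\bar u)$, where $s$ is the star of a world of
  $\M^*$ and $\bar u\in(\Q^*)^2$ has the order type recorded in $s$. The state
  of a world $x$ is $(\str(x),g(x))$. A state $(s',\bar u')$ is a
  $\lambda$-\emph{partner} of $(s,\bar u)$ if $s'(\lambda^{-1})>0$ and
  $\bar u\bar u'$ has the order type recorded in $\lambda$.

  A set $\G$ of states is \emph{self-supporting} if no type in it contains a
  nominal and, for each $\sigma=(s,\bar u)\in\G$, there are pairwise disjoint
  sets $B_\lambda\subseteq W$ such that one of the following holds whenever
  $s(\lambda)>0$:
  \begin{enumerate}
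  \item[(i)] $\G$ contains a $\lambda$-partner of $\sigma$.
  \item[(ii)] $|B_\lambda|=s(\lambda)$, the state of each $b\in B_\lambda$ is a
    $\lambda$-partner of $\sigma$, and each $b\in B_\lambda$ has infinitely many
    $\lambda^{-1}$-neighbours in $\M$.
  \end{enumerate}
\end{definition}

A union of self-supporting sets is self-supporting, so there is a largest one,
$\G_{\max}$. Let $F$ be the set of worlds of $W$ whose state is not in
$\G_{\max}$.

\begin{lemma}\label{lem:unravel}
  The formula $\phi$ has a countable model with core $F$.
\end{lemma}

\begin{proof}
  We modify $\M$. Every world will have an assigned state, and the worlds of $W$
  keep their own. A fresh world takes its letters, loops and values from its
  state. To \emph{join} $x$ to $y$ by $\lambda$ means to let exactly the
  relations listed in $\lambda$ hold of $(x,y)$. Then $y$ is joined to $x$ by
  $\lambda^{-1}$. Adjacent worlds of $\M$ count as joined by their link.

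  First delete all edges between distinct worlds of $W\setminus F$. For each
  ordered pair $(a,b)$ affected, with link $\lambda$, join $a$ by $\lambda$ to a
  fresh child that has the state of $b$.

  Every fresh world $x$ has a state $\sigma=(s,\bar u)\in\G_{\max}$ and is joined
  to its parent by a link $\lambda_0$ with $s(\lambda_0)>0$. We process $x$ as
  follows. For each $\lambda$ with $s(\lambda)>0$, let $t=s(\lambda)-1$ if
  $\lambda=\lambda_0$, and $t=s(\lambda)$ otherwise. If $\G_{\max}$ contains a
  $\lambda$-partner of $\sigma$, join $x$ by $\lambda$ to $t$ fresh children
  with that state. If not, then (ii) holds, and $B_\lambda\subseteq F$ because
  the states of its members are $\lambda$-partners of $\sigma$. In this case
  join $x$ by $\lambda$ to $t$ members of $B_\lambda$.

  Processing all fresh worlds yields a countable structure with values in $\Q^*$
  and core $F$. Every nominal still holds at exactly one world. No pair is joined
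  twice, since parents lie outside $F$ and the sets $B_\lambda$ are disjoint. If
  $x$ is joined to $y$ by $\lambda$, then $\lambda$ agrees with the assigned
  types and the values of $x$ and $y$. If $x$ has the assigned star $s$, then the
  number of worlds to which it is joined by $\lambda$, truncated at $N$, is
  $s(\lambda)$. For $x\in F$ this holds because $x$ has lost no neighbours, and
  has gained some only for links for which it already had infinitely many.

  By induction, a subformula of $\phi$ holds at a world iff it belongs to the
  assigned type. The only case of interest is $\atleast{\omega}{n}\psi$. Every
  pair satisfying $\omega$ is equal or adjacent, and $n\leq N$. So the truth of
  this formula can be read off the star: add up $s(\lambda)$ over the links that
  satisfy $\omega$ and have $\psi$ in their second type, and add~1 if the type
  shows that the world itself qualifies. This computation is correct in $\M^*$
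  and, by the induction hypothesis, in the new structure. As every type realised
  in $\M^*$ contains $\phi$, it remains only to embed the countably many values
  into $\Q$.
\end{proof}

\subsection{Finiteness of the core}

If $F$ were infinite, it would have a limit $e$ in $W^*\setminus W$. We shall
show that the values of $e$ can be moved slightly without losing support. They
can then be moved onto the values of a member of $F$, which is absurd.

For $X\subseteq\Q$, write $\bar u\equiv_X\bar v$ if the two tuples have the same
order type and corresponding entries compare in the same way with every member
of $X$. Dense linear orders without endpoints admit quantifier elimination, so
saturation gives:
\begin{equation}\label{eq:ext}
  \text{if }\bar u\equiv_X\bar v,\text{ then for every }\bar v'
  \text{ there is }\bar u'\text{ with }\bar u\bar u'\equiv_X\bar v\bar v'.
\end{equation}
A \emph{cut} is an $\equiv_\Q$-class of elements of $\Q^*$. Cuts are convex, so
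they are linearly ordered. A cut either consists of a single rational or contains
no rational, and in the second case we call it \emph{proper}. By saturation, a
proper cut $C$ has no least and no greatest element. A value $v$ lies above $C$
iff there is a rational $q$ above $C$ with $q\leq v$, and symmetrically for
values below $C$.

Fix $e\in W^*\setminus W$. Let $\mathcal P$ be the set of proper cuts that
contain a value of $e$, and let $P=\bigcup\mathcal P$. Call a world of $\M^*$
\emph{movable} if at least one of its values lies in $P$. Movable worlds lie
outside $W$. The next lemma says that finitely many of them can represent all the
others. It is the place where the number of attributes matters: a movable world
has at most one value outside $P$.

\begin{lemma}\label{lem:finite}
  There is a finite set $E\subseteq W^*\setminus W$ containing $e$ with the
  following property. For every $d\in E$ and every movable $c$, there are
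  $d'\in E$ and $\bar v\in(\Q^*)^2$ such that
  \[
    \str(d')=\str(c),\qquad \bar v\equiv_\Q g(d'),\qquad
    g(d)\,\bar v\equiv_\emptyset g(d)\,g(c).
  \]
\end{lemma}

\begin{proof}
  If $\mathcal P$ is empty, take $E=\{e\}$. Otherwise $e$ is movable. The members
  of $\mathcal P$ divide the ordered set of all cuts into at most three
  intervals. We include the members of $\mathcal P$ as endpoints and call these
  intervals \emph{segments}. For a star $s$, an index $i\in\{1,2\}$, a cut
  $C\in\mathcal P$ and a segment $J$, let
  \[
    K(s,i,C,J)=\{D\in J\mid \str(c)=s,\ g_i(c)\in C\text{ and }g_{3-i}(c)\in D
    \text{ for some }c\in W^*\}.
  \]

  If this set is non-empty, then it has a greatest member. To see this, note that
  the worlds $c$ in question are the realisations of a set $\pi(x)$ of formulae
  with parameters in $\Q$: both membership in $C$ and the bounds imposed by $J$
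  are conjunctions of strict inequalities with rationals. Add to $\pi(x)$ each
  formula $g_{3-i}(x)>q$ or $g_{3-i}(x)\geq q$, with $q\in\Q$, that holds of some
  realisation of $\pi$. The result is finitely satisfiable, and any realisation
  of it yields the greatest member. Symmetrically, there is a least member.

  Let $\mathcal C$ be the finite set consisting of all these extreme members and
  the cuts of the two values of $e$. Classify the movable worlds whose values both
  lie in $\bigcup\mathcal C$ by their star and by the cuts of their first and
  second values. Let $E$ contain one world from each class, including $e$. Note
  that two pairs of values with the same order type and the same cuts are related
  by $\equiv_\Q$.

  Let $d\in E$ and let $c$ be movable, with star $s$. If both values of $c$ lie
  in $\bigcup\mathcal C$, take $\bar v=g(c)$ and the representative $d'$ of the
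  class of $c$. Otherwise $g_i(c)\in C\in\mathcal P$ for some $i$, and
  $w=g_{3-i}(c)$ lies in a cut $D\notin\mathcal C$. Let $J$ be the segment
  containing $D$. Consider the three values
  \[
    g_1(d),\quad g_2(d),\quad g_i(c).
  \]
  None of them lies in $D$, and at most one lies outside $P$. By symmetry we may
  assume that this one, if it exists, is smaller than $w$.

  Let $D'$ be the greatest member of $K(s,i,C,J)$. Since $D'\in\mathcal C$, it
  lies strictly above $D$. Choose $w'\in D'$. If $D'\in\mathcal P$, choose $w'$
  below those of the three values that lie in $D'$, which is possible because
  $D'$ is then proper. No member of $\mathcal P$ lies strictly between $D$ and
  $D'$. Hence none of the three values lies in $[w,w']$.

  Let $\bar v$ arise from $g(c)$ by replacing $w$ with $w'$. Then
  $g(d)\bar v\equiv_\emptyset g(d)g(c)$. By the choice of $D'$, some $d'\in E$
  has star $s$, $g_i(d')\in C$ and $g_{3-i}(d')\in D'$. The pairs $\bar v$ and
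  $g(d')$ have the same cuts, and both have the order type recorded in $s$. So
  $\bar v\equiv_\Q g(d')$.
\end{proof}

\begin{lemma}\label{lem:open}
  There is a first order formula $\theta(x)$ with parameters in $\Q$ such that
  $e$ satisfies $\theta$, and the state of every world satisfying $\theta$ lies
  in $\G_{\max}$.
\end{lemma}

\begin{proof}
  Take $E$ from Lemma~\ref{lem:finite}. For every $d\in W^*\setminus W$, with
  star $s$, and every link $\lambda$, select a set $S(d,\lambda)$ of exactly
  $s(\lambda)$ many $\lambda$-neighbours of $d$. For fixed $d$ these sets are
  pairwise disjoint. Let $U$ be the set of values of all non-movable members of
  the sets $S(d,\lambda)$ with $d\in E$. Then $U$ is finite and disjoint from
  $P$.

  Each cut in $\mathcal P$ is therefore contained in an open interval of $\Q^*$
  that has its endpoints in $\Q\cup\{\pm\infty\}$ and misses $U$. Let $I$ be the
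  union of these at most two intervals, written as a disjoint union of open
  intervals, and put $X=\Q\setminus I$. The finite endpoints lie in $X$.
  Consequently,
  \begin{equation}\label{eq:outside}
    \text{if no entry of }\bar v\text{ lies in }I\text{ and }
    \bar u\equiv_X\bar v,\text{ then }\bar u\equiv_\Q\bar v .
  \end{equation}
  We show that $\G_1\cup\G_2$ is self-supporting, where
  \begin{align*}
    \G_1&=\{(\str(d),\bar u)\mid d\in W^*\setminus W,\ \bar u\equiv_\Q g(d)\},\\
    \G_2&=\{(\str(d),\bar u)\mid d\in E,\ \bar u\equiv_X g(d)\}.
  \end{align*}
  By (N1), no nominals occur. For a state $\sigma=(\str(d),\bar u)$ of either
  kind, put $B_\lambda=S(d,\lambda)\cap W$. Let $S(d,\lambda)$ be non-empty.

  Suppose first that $\sigma$ is of the kind in $\G_1$. If some
  $c\in S(d,\lambda)$ lies outside $W$, then \eqref{eq:ext} gives $\bar u'$ with
  $\bar u\bar u'\equiv_\Q g(d)g(c)$, and $(\str(c),\bar u')\in\G_1$ is a
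  $\lambda$-partner of $\sigma$. Otherwise every $b\in S(d,\lambda)$ has rational
  values, so $\bar u\,g(b)\equiv_\emptyset g(d)g(b)$. With (N2), this gives
  condition (ii) of Definition~\ref{def:support}.

  Now suppose that $\sigma$ is of the kind in $\G_2$. There are three cases.
  \begin{itemize}
  \item Some $c\in S(d,\lambda)$ is movable. Take $d'$ and $\bar v$ from
    Lemma~\ref{lem:finite}, and use \eqref{eq:ext} to find $\bar u'$ with
    $\bar u\bar u'\equiv_X g(d)\bar v$. Then $\bar u'\equiv_X g(d')$ and
    $\bar u\bar u'\equiv_\emptyset g(d)g(c)$. Hence $(\str(d'),\bar u')$ lies in
    $\G_2$ and is a $\lambda$-partner of $\sigma$.
  \item No member of $S(d,\lambda)$ is movable, and some member $c$ lies outside
    $W$. Choose $\bar u'$ with $\bar u\bar u'\equiv_X g(d)g(c)$. The values of
    $c$ lie in $U$, so $\bar u'\equiv_\Q g(c)$ by~\eqref{eq:outside}. Hence
    $(\str(c),\bar u')$ lies in $\G_1$ and is a $\lambda$-partner of $\sigma$.
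  \item $S(d,\lambda)\subseteq W$. The values of each $b\in S(d,\lambda)$ lie in
    $U\cap\Q\subseteq X$, so $\bar u\,g(b)\equiv_\emptyset g(d)g(b)$. With (N2),
    this gives condition (ii).
  \end{itemize}

  Thus $\G_2\subseteq\G_{\max}$. Let $\theta(x)$ say that $x$ has the star of $e$
  and that, for $i=1,2$, the value $g_i(x)$ equals $g_i(e)$ if the latter is
  rational, and lies in the same interval of $I$ as $g_i(e)$ otherwise. Then
  $\theta(x)$ implies $g(x)\equiv_X g(e)$, so the state of $x$ lies in $\G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
  By Lemma~\ref{lem:unravel}, it suffices to show that $F$ is finite. Suppose it
  is not. The formulae with parameters from $\M$ that hold of all but finitely
  many members of $F$ then form a finitely satisfiable set. Let $e$ realise it in
  $\M^*$. The set contains $x\neq a$ for every $a\in W$, so $e\notin W$. Take
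  $\theta$ from Lemma~\ref{lem:open}. By the definition of $F$, all members of
  $F$ satisfy $\neg\theta$. Then so does $e$, a contradiction.
\end{proof}

\subsection{The algorithm and its correctness}

For a fixed size of the core we can use monadic second order logic (MSO).
Describing in MSO when a system of order constraints has a solution is a known
method for logics with concrete domains; see, e.g.,~\cite{CKL16}.

\begin{lemma}\label{lem:mso}
  Given a \Gr2-formula $\phi$ and $m\in\N$, it is decidable whether $\phi$ has a
  countable model with a core of size $m$.
\end{lemma}

\begin{proof}
  We replace the attributes by an \emph{annotation}. For every equal or adjacent
  pair $(x,y)$ and all $i,j\in\{1,2\}$, it provides one of the symbols $<,=,>$
  as the intended relation between $g_i(x)$ and $g_j(y)$. This is all that is
  needed to evaluate $\phi$.

  An annotation defines a directed graph on $W\times\{1,2\}$. The symbol $<$
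  gives a strict arc from $(x,i)$ to $(y,j)$, the symbol $>$ a strict arc in the
  other direction, and $=$ non-strict arcs in both directions. The annotation is
  induced by rational values iff no cycle contains a strict arc. For the
  non-trivial direction, contract the strongly connected components, extend the
  resulting countable partial order to a linear order, and embed it into $\Q$.
  The condition on cycles is expressible in MSO, as a subset of $W\times\{1,2\}$
  is a pair of subsets of $W$.

  A countable annotated structure with a core of size $m$ can be placed on a set
  of nodes of the tree $\N^{<\omega}$ such that $m$ nodes are distinguished, and
  two other worlds are adjacent only if they are parent and child. Finitely many
  unary predicates record the letters and nominals of a node, and its relations
  and annotation towards itself, its parent and each distinguished node. The
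  existence of such a structure in which $\phi$ holds everywhere and no cycle
  contains a strict arc is thus an MSO sentence about $\N^{<\omega}$, computable
  from $\phi$ and $m$. The MSO theory of this tree is decidable~\cite{Rab69}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Run two procedures in parallel. One enumerates the unsatisfiable formulae and
  rejects if $\phi$ appears. The other applies Lemma~\ref{lem:mso} for
  $m=0,1,2,\dots$ and accepts on the first positive answer. Any answer is
  correct, and by Theorem~\ref{thm:core} one of the procedures terminates.
\end{proof}

\subsection{Complexity of the problem}

Our proof gives no explicit bound on the running time. We show that an elementary
bound is impossible, whereas \Gr0 is in \textsc{NExpTime} by~\cite{Pra05}. As
in~\cite{Tob00}, a grid is enforced by counting its points.

\begin{theorem}\label{thm:tower}
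  Satisfiability for \Gr2 is not decidable in elementary time.
\end{theorem}

\begin{proof}
  Let $n_0=2$ and $n_{\ell+1}=2^{n_\ell}-1$. Given a domino system, a tile for
  the lower left corner, and $\ell$ in unary, it cannot be decided in elementary
  time whether the $n_\ell\times n_\ell$ square can be tiled. This follows from
  the usual simulation of Turing machines by tilings~\cite{vEB97}. We reduce this
  problem to satisfiability in polynomial time, using fresh symbols for each of
  the constructions below.

  A \emph{list} is a set $C$ with two nominals
  $\mathit{first},\mathit{last}\in C$ and a bijection $f$ from
  $C\setminus\{\mathit{last}\}$ onto $C\setminus\{\mathit{first}\}$, such that
  $g_1<g_2$ on $C$ and $g_1(f(c))=g_2(c)$. If a list has finite size $n$, then it
  is a single $f$-chain $c_1,\dots,c_n$ with $g(c_j)=(v_j,v_{j+1})$ and
  $v_1<\dots<v_{n+1}$. A list of size~2 is easily enforced.

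  Given such a list, a set $Z$ and $b\in\{1,2\}$, we describe a set $D$ with a
  child relation. Every world of $D$ is related to a world $c_j$ with the same
  two values, and we call $j$ its \emph{level}. Levels $1$ and $n$ are definable
  from the nominals. The worlds of level~1 are in bijection with $Z$. Every world
  of level less than $n$ has exactly $b$ children, and every world of level
  greater than~1 has exactly one parent. If $y$ is a child of $x$, then
  $g_1(y)=g_2(x)$, so that $y$ lies on the next level. Hence
  $|D|=|Z|(1+b+\dots+b^{n-1})$.

  A fresh set in bijection with $D$ has the same size and unconstrained values.
  With $|Z|=1$ and $b=2$ we thus obtain a list of size $2^n-1$. After $\ell$
  rounds we have a list $C$ of size $n=n_\ell$. With $Z=C$ and $b=1$ we then
  obtain a set $G$ of size $n^2$.

  By relating each world of $G$ to two worlds of $C$, we force both its values to
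  lie in $\{v_1,\dots,v_n\}$. We require a partial function $\mathsf{right}$ on
  $G$ that preserves $g_2$, increases $g_1$, and has every world with
  $g_1\neq v_1$ in its range. The worlds $x$ with $g_1(x)=v_1$ are mapped
  injectively to worlds $c\in C$ with $g_1(c)=g_2(x)$. The worlds of $G$ with a
  given second value then form a single $\mathsf{right}$-chain, so $g$ is
  injective on $G$. As $|G|=n^2$, it is a bijection onto $\{v_1,\dots,v_n\}^2$,
  and $\mathsf{right}$ is the horizontal successor. An injective partial function
  on $G$ that is defined wherever $g_2\neq v_n$, preserves $g_1$ and increases
  $g_2$ must be the vertical successor. Adding the tiling conditions, we get a
  formula that is satisfiable iff the required tiling exists.
\end{proof}

\section{Extensions by transitive relations}

We now turn from attributes to strict partial orders and to the DLs underlying
OWL, which we present in modal notation.

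\begin{definition}[Relation Boxes]
  A \emph{relation box} $\mathcal B$ is a finite set of inclusions
  $R\sqsubseteq S$ between relations, together with declarations that certain
  relation names are transitive, and that some of these are also irreflexive. The
  latter are the \emph{strict orders} of $\mathcal B$. The inverse of a
  transitive name also counts as transitive. Let $\sqsubseteq^*$ be the reflexive
  and transitive closure of the inclusions and their inverses
  $R^{-1}\sqsubseteq S^{-1}$. A relation $S$ is \emph{simple} if there is no
  transitive $T\sqsubseteq^* S$.

  Connect two relation names if they occur in the same inclusion. The
  \emph{width} of $\mathcal B$ is the largest number of strict orders in one
  connected component.

  A \DL{SHOIQ}-\emph{formula} over $\mathcal B$ is a \Gr0-formula in which every
  guard is a single relation, and $\atleast{S}{n}$ with $n\geq2$ occurs only for
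  simple $S$. It is a \DL{SHOIF}-\emph{formula} if $n\geq 2$ occurs only in
  conjuncts $\atmost{S}{1}\top$. Models are required to satisfy $\mathcal B$.
\end{definition}

Boxes without strict orders give the usual logics \DL{SHOIQ} and \DL{SHOIF}.

\begin{theorem}\label{thm:orders}
  Satisfiability of \DL{SHOIQ}-formulae over boxes of width at most~2 is
  decidable. There is a fixed box with three strict orders over which
  satisfiability of \DL{SHOIF}-formulae with one nominal is undecidable.
\end{theorem}

\begin{proof}
  Let $\phi$ be a formula over a box $\mathcal B$ of width at most~2. We first
  eliminate transitivity in the standard way~\cite{Tob01b}. Let $\phi'$ be the
  conjunction of $\phi$ with $\dia T\dia T\psi\to\dia T\psi$ for all subformulae
  $\dia S\psi$ of $\phi$ and all transitive $T\sqsubseteq^*S$. Call a model of
  $\phi'$ \emph{weak} if it satisfies the inclusions of $\mathcal B$ and
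  interprets every strict order by an acyclic relation. Transitivity is not
  required.

  Every model of $\phi$ over $\mathcal B$ is a weak model of $\phi'$. Conversely,
  in a weak model, enlarge each $S$ by the transitive closures of all transitive
  $T\sqsubseteq^*S$. This preserves the inclusions, leaves simple relations
  unchanged, and replaces each relation declared transitive by its transitive
  closure. So $\mathcal B$ now holds. By induction, no subformula of $\phi$
  changes its truth value: if a non-empty $T$-path leads from $x$ to a
  $\psi$-world, then the added conjuncts gave $\dia T\psi$, and hence
  $\dia S\psi$, at $x$ already. It therefore suffices to decide whether a weak
  model exists.

  Let the relation names fall into $t\geq1$ components. We give each component
  its own copy of the set of worlds. Take fresh letters $L_1,\dots,L_t$ and a
  fresh letter $p_\psi$ for each subformula $\psi$ of $\phi'$. A \Gr2-formula can
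  express the following.
  \begin{itemize}
  \item The sets $L_j$ partition the worlds, and there are bijections from $L_1$
    onto each $L_j$ that preserve all letters $p_\psi$ and their negations.
  \item The relations of the $j$-th component connect only worlds of $L_j$. They
    satisfy $\atmost{R\cap\neg S}{0}\top$ for each inclusion $R\sqsubseteq S$.
    The first strict order of the component increases $g_1$, and the second
    increases $g_2$.
  \item All nominals lie in $L_1$. On $L_1$, the letter $p_{\phi'}$ holds,
    $p_\psi$ agrees with $\psi$ for atomic $\psi$, and the letters $p_\psi$
    respect the Boolean connectives.
  \item If $\psi=\atleast{S}{n}\chi$ with $S$ in the $j$-th component, then
    $p_\psi\leftrightarrow\atleast{S}{n}p_\chi$ holds on $L_j$.
  \end{itemize}
  Identifying the sets $L_j$ along the bijections turns a model of this formula
  into a weak model. Conversely, if there is a weak model, there is a countable
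  one. Take $t$ copies of it. On each copy, extend the at most two acyclic
  relations concerned to linear orders and embed these into $\Q$. Thus
  Theorem~\ref{thm:two} gives decidability.

  For undecidability, we rewrite $\phi_{\mathcal D}$ with strict orders
  $T_1,T_2,T_3$ in place of $<_1,<_2,<_3$. Values occur in (C1)--(C8) only in
  requirements of the form ``if $x$ satisfies $\alpha$, then $x<_i f(x)$'', or
  the same with $f(x)<_i x$, where $f$ is one of the five partial functions and
  $\alpha$ does not mention values. For each $f$ and $i$, introduce relation
  names $f_i^{\uparrow}$ and $f_i^{\downarrow}$ with
  \[
    f_i^{\uparrow}\sqsubseteq f,\qquad f_i^{\uparrow}\sqsubseteq T_i,\qquad
    f_i^{\downarrow}\sqsubseteq f,\qquad (f_i^{\downarrow})^{-1}\sqsubseteq T_i .
  \]
  Write the requirements as $\alpha\to\dia{f_i^{\uparrow}}\top$ and
  $\alpha\to\dia{f_i^{\downarrow}}\top$. To make $\ptr$ injective on the final
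  worlds, introduce $\mathsf{end}\sqsubseteq\ptr$ with
  $\atmost{\mathsf{end}^{-1}}{1}\top$, and require $\dia{\mathsf{end}}\top$ at
  these worlds. The result is a \DL{SHOIF}-formula over a box that does not
  depend on $\mathcal D$. The proof of Lemma~\ref{lem:sound} still applies, since
  it uses only transitivity and irreflexivity. The model of
  Lemma~\ref{lem:complete} expands to the new symbols, with $T_i$ interpreted by
  $<_i$.
\end{proof}

We obtain the answer to the question from~\cite{GK08}. Let
$\DL{SHOIF}^\sqcap$ extend \DL{SHOIF} by diamonds
$\dia{R_1\cap\dots\cap R_n}$ over arbitrary relations. Its boxes have no
irreflexivity declarations.

\begin{corollary}
  Satisfiability for $\DL{SHOIF}^\sqcap$ is undecidable, even with one nominal,
  three transitive relations and no inclusions.
\end{corollary}

\begin{proof}
  In the last construction, replace $f_i^{\uparrow}$ by $f\cap T_i$,
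  $f_i^{\downarrow}$ by $f\cap T_i^{-1}$, and $\dia{\mathsf{end}}\top$ by
  $\dia{\mathsf{end}\cap\ptr}\top$. A transitive relation $T_i$ is irreflexive
  iff $\neg\dia{T_i\cap T_i^{-1}}\top$ holds everywhere.
\end{proof}

The logic \DL{SROIQ}~\cite{HKS06} also has inclusions
$R_1\circ\dots\circ R_n\sqsubseteq S$, subject to a regularity condition. This
condition holds whenever the inclusions other than transitivity create no cyclic
dependency between relation names, as is the case for all boxes used here. For
simple relations only, \DL{SROIQ} admits declarations of irreflexivity, asymmetry
and disjointness, and the formula $\exists S.\mathsf{Self}$, which says that a
world is its own $S$-successor.

\begin{corollary}
  \DL{SROIQ} becomes undecidable if any one of irreflexivity, asymmetry,
  disjointness and $\mathsf{Self}$ is admitted for non-simple relations. It
  suffices to admit one declaration that one transitive relation is irreflexive.
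\end{corollary}

\begin{proof}
  For a transitive $T$, irreflexivity is equivalent to asymmetry, to disjointness
  of $T$ and $T^{-1}$, and to the global truth of $\neg\exists T.\mathsf{Self}$.
  With Theorem~\ref{thm:orders}, this gives the first statement.

  For the second, drop the irreflexivity of $T_1,T_2,T_3$. Add relation names
  $E_1,E_2,E_3$, one strict order $T$, and the inclusions
  $E_i^{-1}\circ T_i\circ E_i\sqsubseteq T$. Require every world in the sets
  $A_n$ and $Y_n$ to have an $E_i$-successor for each $i$. A $T_i$-loop at such a
  world would give a $T$-loop at its successor, so Section~\ref{sec:sound} still
  applies. For completeness, give each world $x$ of the intended model three
  fresh worlds $x^1,x^2,x^3$ that satisfy no letter, let $x^i$ be its
  $E_i$-successor, and put $T=\{(x^i,y^i)\mid 1\leq i\leq 3,\ x<_i y\}$.
\end{proof}

\section{Conclusion}

We have shown that counting, inverses and nominals can be combined with two
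ordered attributes, or with two interacting strict orders, and not with three.
On the positive side, \DL{SHOIQ} can be given any number of strict orders,
subject to a simple syntactic test on the relation box. On the negative side, the
restrictions to simple relations in \DL{SROIQ} are all needed, and intersection
of relations cannot be added to \DL{SHOIF}.

The exact complexity of the decidable cases is not settled here. For \Gr2 we have
a non-elementary lower bound but no explicit upper bound. The lower bound uses
equality of values, so it leaves open whether \Gr1, or \DL{SHOIQ} over boxes of
width one or two, is elementary.

\end{document}
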